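\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open problem}

\DeclareMathOperator{\var}{var}
\newcommand{\BP}{\mathcal{BP}}

\title{Bipartite permutation graphs are critical\\ for quadratic universal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alecu, Lozin and Malyshev showed that a bipartite permutation graph containing all $n$-vertex bipartite permutation graphs as induced subgraphs has $\Omega(n^\alpha)$ vertices for each $\alpha<2$, and conjectured that it has $\Omega(n^2)$ vertices. We prove this conjecture. More generally, for all $4\le k\le n$, we show that the optimal order is $\Theta(nk\log(2n/k))$ if only the $P_k$-free graphs have to be contained. We also show that the class of bipartite permutation graphs is critical for the quadratic bound: for each of its proper hereditary subclasses there is an $\varepsilon>0$ such that $O(n^2/\log^{\varepsilon}n)$ vertices suffice.
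\end{abstract}

\section{Introduction}

A class of graphs is \emph{hereditary} if it is closed under deleting vertices. A graph is \emph{$n$-universal} for a class if it contains every $n$-vertex member of the class as an induced subgraph. It is natural to require the universal graph to share the structure of the graphs it contains. Such universal graphs are called proper \cite{AKLV} or faithful \cite{faithful}.

We study this requirement for the class $\BP$ of \emph{bipartite permutation graphs} \cite{SBS}. For a hereditary class $\mathcal X\subseteq\BP$, let $u_{\mathcal X}(n)$ be the minimum order of a bipartite permutation graph that is $n$-universal for $\mathcal X$, and let $u(n)=u_{\BP}(n)$. The following is known:
\begin{itemize}
\item Lozin and Rudolf \cite{LR} proved that $u(n)\le n^2$, and Alecu, Lozin and Malyshev \cite{ALM} improved this to $n^2/2+n$;
\item $u(n)=\Omega(n^\alpha)$ for every $\alpha<2$ \cite{ALM}, which is the best lower bound we are aware of;
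\item $u_{\mathcal X}(n)=\Theta(n\log n)$ if $\mathcal X$ is the class of star forests \cite{ALM}.
\end{itemize}
The paper \cite{ALM} ends with the conjecture that $u(n)=\Omega(n^2)$. We prove the conjecture and determine the subclasses for which it remains true:
\begin{itemize}
\item $u(n)\ge 10^{-5}n^2$ for all $n$ (Theorem~\ref{thm:main});
\item for the class of $P_k$-free bipartite permutation graphs, the optimal order is $\Theta(nk\log(2n/k))$, uniformly for $4\le k\le n$ (Theorem~\ref{thm:paths});
\item if $\mathcal X$ excludes a bipartite permutation graph with $t$ vertices, then $u_{\mathcal X}(n)=O(n^2/(\log n)^{2^{-t}})$ (Theorem~\ref{thm:proper}).
\end{itemize}
Thus $\BP$, which is known to be a minimal hereditary class of unbounded clique-width \cite{Loz11}, is also a minimal hereditary class with $u_{\mathcal X}(n)=\Omega(n^2)$. We do not determine the optimal constant in the quadratic bound.

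From \cite{ALM} we take the idea of using rigid graphs, whose embeddings are essentially determined up to a translation. The lower bound in \cite{ALM} comes from duplicating vertices in rigid graphs of bounded degree. The resulting graphs lie in a proper hereditary subclass of $\BP$, so by our third result they cannot give a quadratic bound. We use instead graphs that move back and forth between the layers of the universal graph at many different scales. Each scale removes part of the freedom to translate, and the losses incurred at the different scales are summable.

In Section~\ref{sec:words}, we pass from graphs to words. Section~\ref{sec:variation} contains the main argument, which concerns words only. In Section~\ref{sec:lower}, we derive the first two results. Section~\ref{sec:proper} deals with proper subclasses.

Graphs are finite and simple. We write $P_k$ for the chordless path on $k$ vertices, $G_1+G_2$ for a disjoint union, and $iG$ for the union of $i$ disjoint copies of $G$. A graph is \emph{$F$-free} if it has no induced subgraph isomorphic to $F$. The base of $\log$ is $2$. An \emph{interval}, such as $[a,b]$ or $[a,b)$, is always a set of consecutive integers.

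The letters of our words are integers. A \emph{subword} is a subsequence, and we say that a word \emph{contains} its subwords. A \emph{factor} is a contiguous subword, and a \emph{run} is a maximal factor of equal letters. The \emph{leftmost embedding} of a subword matches each letter in turn to the first available position. For a word $w$, we denote by $|w|$ its length and by $|w|_I$ the number of its positions with a letter in $I$. The \emph{translate} $w+s$ is obtained by adding the integer $s$ to every letter. The \emph{variation} of $w$ is $\var(w)=\sum_i|w_{i+1}-w_i|$. A \emph{walk} is a non-empty word in which consecutive letters differ by at most $1$.

\section{Bipartite permutation graphs and words}
\label{sec:words}

For a word $w$, let $G(w)$ be the graph on $[1,|w|]$ in which $i<j$ are adjacent if and only if $w_j=w_i+1$. This is the Parikh graph of $w$. Its \emph{layers} are the sets of positions carrying the same letter. We use the following description of $\BP$; see also \cite[Section 4.2]{ALM}.

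\begin{theorem}[\cite{LR,TNJC}]\label{thm:parikh}
A graph with $n$ vertices is a bipartite permutation graph if and only if it is isomorphic to $G(w)$ for a word $w$ of length $n$. The word can be chosen over $[0,n)$.
\end{theorem}

Translating $w$ does not change $G(w)$, and subwords give induced subgraphs. Two consecutive layers induce a $2P_2$-free graph, since the neighbourhoods of the vertices of one layer in the other are nested. In particular, an induced path has at most three edges between any two given layers.

The first lemma shows that, to construct a universal graph, it is enough to deal with walks.

\begin{lemma}\label{lem:walks}
Let $w$ and $X$ be words. If every walk contained in $w$ is contained in $X$, then $G(w)$ is an induced subgraph of $G(X)$.
\end{lemma}

\begin{proof}
For a position $j$ of $w$, consider all walks $w_{j_1}\dots w_{j_r}$ with $j_1<\dots<j_r=j$. Let $\varphi(j)$ be the latest position of $X$ at which the leftmost embedding of one of them ends. Then $X_{\varphi(j)}=w_j$. If $i<j$ and $|w_i-w_j|\le1$, then we can append $w_j$ to a walk attaining $\varphi(i)$, so $\varphi(i)<\varphi(j)$. Hence $\varphi$ is injective and preserves adjacency and non-adjacency.
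\end{proof}

For lower bounds we need to go in the opposite direction, from induced subgraphs to subwords. This is possible for the following words, whose graphs play the role of the rigid graphs of \cite{ALM}.

\begin{definition}
Let $L\ge4$. A \emph{framed walk of height $L$} is a walk of the form $0\,1\,2\dots L\,y$, where $y$ is a word over $[2,L-1]$ whose last letter is $2$. We call $y$ its \emph{tail}.
\end{definition}

\begin{lemma}\label{lem:rigid}
For every $H\in\BP$ there is a word $W$ of length $4|V(H)|$ with the following property. If $w$ is a framed walk of height $L$ with tail $y$, and $iG(w)$ is an induced subgraph of $H$, then there are $i$ integers $s$, any two differing by at least $L-3$, for which $W$ contains $y+s$.
\end{lemma}

\begin{proof}
Write $H=G(A)$ for a word $A$ with positive letters. Let $\bar A$ be obtained by reversing $A$ and changing the sign of every letter. Put $U=A\bar A$, $\nu=|U|$ and $W=U(U+2)$.

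We first place $G(U)$ on the real line, in the manner of a proper interval bigraph \cite{HH}. For a vertex $v\in[1,\nu]$, put
\[
\theta(v)=\frac{v}{\nu+1},\qquad z(v)=U_v-2\theta(v),
\]
and call the parity of $U_v$ the \emph{colour} of $v$. If $u<v$, then $z(v)-z(u)$ lies strictly between $U_v-U_u-2$ and $U_v-U_u$. Hence $z$ is injective on each colour class, and for vertices $u,v$ of different colours,
\begin{equation}\label{eq:unit}
|z(u)-z(v)|<1\text{ if they are adjacent},\qquad |z(u)-z(v)|>1\text{ otherwise}.
\end{equation}
In particular, if $a$ and $a'$ have the same colour and $z(a)<z(a')$, then
\begin{equation}\label{eq:side}
z(v)>z(a)+1\quad\text{for every $v$ adjacent to $a'$ but not to $a$}.
\end{equation}

Consider the $i$ copies of $G(w)$ in $G(A)$. In each copy, let $w(v)$ be the letter of $w$ represented by the vertex $v$, and let $p_0,\dots,p_L$ be the induced path representing the first $L+1$ letters. The map $v\mapsto\nu+1-v$ is an automorphism of $G(U)=G(A)+G(\bar A)$ that exchanges the two summands and replaces $z$ by $-z-2$. By applying it to some of the copies, we may assume that $z(p_0)<z(p_2)$ in each of them. The copies still induce $iG(w)$. Vertices representing one run of $w$ are twins within their copy, so we may also assume that $z$ decreases along each run.

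Fix one copy. If $z(p_c)<z(p_{c+2})$ and $c+3\le L$, then \eqref{eq:side} and \eqref{eq:unit} give $z(p_{c+3})>z(p_c)+1>z(p_{c+1})$. By induction, $z(p_c)<z(p_{c+2})$ for all $c\le L-2$.

Let $s=U_{p_1}-1$. A tail vertex $v$ is adjacent to $p_{w(v)-1}$, so the copy is connected. Along each edge, both $w(v)$ and $U_v$ change by $\pm1$. Therefore $j(v)=(w(v)+s-U_v)/2$ is an integer for every vertex of the copy, and $j(p_1)=0$. Define
\[
T(v)=\frac{w(v)+s-z(v)}2=j(v)+\theta(v).
\]
We claim that $T(u)<T(v)$ whenever $u$ and $v$ represent consecutive letters of $w$, in this order.
\begin{itemize}
\item If $w(v)=w(u)$, then $z(v)<z(u)$ by assumption.
\item If $w(v)=w(u)+1$, then $u$ and $v$ are adjacent, so $z(v)<z(u)+1$.
\item Suppose that $w(u)=c+1$ and $w(v)=c$. Then $v$ is in the tail, so $c\ge2$. The vertex $u$ is adjacent to $p_c$ and not to $p_{c-2}$, so $z(u)>z(p_{c-2})+1>z(p_{c-1})$. Since $v$ is adjacent to $p_{c-1}$, we get $z(v)<z(u)+1$. But $u$ and $v$ are non-adjacent and have different colours, so $z(v)<z(u)-1$.
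\end{itemize}
In each case the claim follows. The vertex $v^*$ representing the last letter of $w$ has $w(v^*)=2$ and is adjacent to $p_1$. Thus $z(v^*)>z(p_1)-1$, which means that $T(v^*)<T(p_1)+1$.

It follows that $0<T(v)<2$, and hence $j(v)\in\{0,1\}$, for all $v\ne p_0$. For these vertices, the positions $v+j(v)\nu$ of $W$ increase with $T(v)$ and carry the letters $U_v+2j(v)=w(v)+s$. So $W$ contains $y+s$.

Finally, $U_{p_1}=s+1$ and $U_{p_L}\ge s+L-2$. Hence the copy has an edge between layers $c$ and $c+1$ of $G(U)$ for every $c\in[s+1,s+L-3]$. As two consecutive layers induce a $2P_2$-free graph, these intervals are disjoint for different copies.
\end{proof}

Any word of small variation fits into a short framed walk. This gives the form in which we mostly use Lemma~\ref{lem:rigid}.

\begin{lemma}\label{lem:frame}
Let $H$ and $W$ be as in Lemma~\ref{lem:rigid}, and let $x$ be a non-empty word over $[0,\ell)$. There is a $P_{6\ell+8}$-free graph $F_x\in\BP$ with at most $|x|+\var(x)+6\ell$ vertices such that, if $iF_x$ is an induced subgraph of $H$, then there are $i$ integers $s$, any two differing by at least $2\ell-1$, for which $W$ contains $x+s$.
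\end{lemma}

\begin{proof}
Put $L=2\ell+2$. Let $w$ be the walk that climbs from $0$ to $L$, visits the letters of $x+2$ in order by shortest routes, and then descends to $2$. A repeated letter takes one step. This is a framed walk of height $L$ whose tail contains $x+2$, and its length is at most
\[
(L+1)+(L-2)+(|x|-1+\var(x))+(\ell-1)\le |x|+\var(x)+6\ell .
\]
An induced path in $G(w)$ has at most $3L=6\ell+6$ edges. So we can take $F_x=G(w)$.
\end{proof}

\section{Words of small variation and their translates}
\label{sec:variation}

A word containing all words of length $m$ over $[0,\ell)$ has length at least $\ell m$. In this section, we show that a bound of the same order holds if only the words of variation at most $m$ are required, and only up to translation, provided that $m/\ell$ is a sufficiently large integer.

We start with a counting argument. Counting by means of leftmost embeddings is a standard tool for universal sequences; see, for instance, \cite{CKS}. We apply it to runs of variable length, which makes the estimate nearly sharp when $k$ is much larger than $\log(Nb)$ and much smaller than $r$.

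\begin{lemma}\label{lem:count}
Let $N,b\ge1$ and $r>k\ge1$ be integers, and put
\[
R=b(r-k)(Nb)^{-1/k}.
\]
For every word $W$ of length at most $N$, there is a non-empty word $y$ over $[0,b)$, of length at most $r$ and with at most $k$ runs, with the following property: if a factor $f$ of $W$ contains $y+s$, then $|f|_{[s,s+b)}\ge R$.
\end{lemma}

\begin{proof}
A \emph{code} is a sequence $(c_1,t_1,\dots,c_k,t_k)$ of integers with $c_i\in[0,b)$, $t_i\ge1$ and $\sum t_i\le r$. It \emph{spells} the word $c_1^{t_1}\dots c_k^{t_k}$. There are $b^k\binom rk$ codes.

At most $\binom{|g|}{k}$ codes spell a subword of a given word $g$. Indeed, let $e_i$ be the position at which the block $c_i^{t_i}$ ends in the leftmost embedding, and let $e_0=0$. Then $c_i=g_{e_i}$, and $t_i$ is the number of occurrences of $c_i$ in positions $e_{i-1}+1,\dots,e_i$. So the set $\{e_1,\dots,e_k\}$ determines the code.

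Call a code \emph{bad} if the word $y$ it spells fails the required property, for some $f$ and $s$. We may assume that $f$ begins with the first letter of $y+s$. There are at most $N$ choices for the starting position of $f$, and then at most $b$ choices for $s$. Given these choices, let $g$ consist of the first $\lceil R\rceil-1$ letters of $W$ that lie in $[s,s+b)$, counted from that position, or of all such letters if there are fewer. Then $g-s$ contains $y$, and $|g|<R$. Hence the number of bad codes is less than
\[
Nb\,\frac{R^k}{k!}=b^k\,\frac{(r-k)^k}{k!}\le b^k\binom rk .\qedhere
\]
\end{proof}

Used on its own, with $b=\ell$, Lemma~\ref{lem:count} needs about $\log(N\ell)$ runs, and each run may add $\ell$ to the variation. This would cost a logarithmic factor. We avoid the loss by applying the lemma to short intervals and then treating these intervals as the letters of a smaller alphabet. The argument is a discrete form of the chaining method from probability theory.

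For the rest of the section, fix an integer $q\ge512$.

\begin{definition}
Let $\ell,m$ be positive integers, $\alpha>0$ and $0<\beta\le1$. The pair $(\ell,m)$ is \emph{$(\alpha,\beta)$-good} if, for every word $W$ with $|W|\le q\beta\ell m$, there is a non-empty word $x$ over $[0,\ell)$ such that
\begin{itemize}
\item $|x|\le m$ and $\var(x)\le\alpha\ell$;
\item whenever $W$ contains $x+s$, there is an interval $J$ of $\ell$ integers that includes all letters of $x+s$ and satisfies $|W|_J\ge\beta\ell m$.
\end{itemize}
\end{definition}

A good pair stays good if $\alpha$ is increased or $\beta$ is decreased.

\begin{lemma}\label{lem:base}
If $m\ge q$ and $\ell^2m\le q^{19}$, then $(\ell,m)$ is $(q/2,1/4)$-good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:count} with $N=q\ell m$, $b=\ell$, $r=m$ and $k=\lfloor q/2\rfloor$. Since $q\ge512$, we have $Nb\le q^{20}\le2^k$. Also $r-k\ge m/2$, so $R\ge\ell m/4$. The word $y$ has variation at most $k\ell$. Take $x=y$ and $J=[s,s+\ell)$.
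\end{proof}

\begin{lemma}\label{lem:step}
Let $h\ge q$ be an integer such that $(h^5,h)$ is $(\alpha,\beta)$-good. If $h^6\le\ell\le h^{24}$ and $h^4\le m\le h^{25}$, then $(\ell,m)$ is $(\alpha+1/h,\,(1-6/h)\beta)$-good.
\end{lemma}

\begin{proof}
Put $\beta'=(1-6/h)\beta$, and let $W$ be a word with $|W|\le q\beta'\ell m$. Define
\[
a=\left\lfloor\frac{\ell}{h^5+h}\right\rfloor,\qquad b=ha,\qquad r=\left\lfloor\frac mh\right\rfloor,\qquad k=h^2,\qquad N=q\ell m,
\]
and let $R$ and $y$ be given by Lemma~\ref{lem:count}. From $\ell\ge h^6$ and $m\ge h^4$ we get
\[
a\ge\Bigl(1-\frac2h\Bigr)\frac{\ell}{h^5},\qquad r-k\ge\Bigl(1-\frac2h\Bigr)\frac mh .
\]
Moreover, $Nb\le h^{74}$ and $74\ln h\le h$, so $(Nb)^{-1/k}\ge1-1/h$. Since $b/(h+1)\ge(1-1/h)a$, it follows that
\begin{equation}\label{eq:R}
\frac{R}{h+1}\ge\Bigl(1-\frac6h\Bigr)\frac{\ell m}{h^6}=\frac{\beta'\ell m}{\beta h^6}.
\end{equation}

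We now construct a shorter word $W'$. For each integer $j$, let $I_j=[ja,\,ja+a+b)$. List the positions of $W$ whose letters lie in $I_j$, and give the mark $j$ to every $\lceil R\rceil$-th of them. A position may receive several marks. Let $W'$ be the sequence of all marks, in the order of their positions, with ties broken arbitrarily.

The mark $j$ is used at most $|W|_{I_j}/R$ times, and each integer lies in exactly $h+1$ of the intervals $I_j$. Hence, for every set $J'$ of integers,
\begin{equation}\label{eq:marks}
|W'|_{J'}\le\frac{h+1}{R}\,|W|_J,\qquad\text{where }J=\bigcup_{j\in J'}I_j .
\end{equation}
By \eqref{eq:R} and \eqref{eq:marks}, $|W'|\le q\beta h^6$. So the goodness of $(h^5,h)$ provides a word $x'=x'_1\dots x'_p$ for $W'$, over $[0,h^5)$, with $p\le h$ and $\var(x')\le\alpha h^5$. Define
\[
x=(y+ax'_1)(y+ax'_2)\dots(y+ax'_p).
\]
This is a word over $[0,\ell)$ of length at most $hr\le m$. The concatenation of $p$ copies of $y$ has at most $pk$ runs, so
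\[
\var(x)\le a\var(x')+pkb\le a(\alpha h^5+h^4)\le(\alpha+1/h)\ell .
\]

Suppose that $W$ contains $x+s$, and put $s'=\lfloor s/a\rfloor$. Then $W$ has disjoint factors $f_1,\dots,f_p$, in this order, such that $f_i$ contains $y+ax'_i+s$. By the choice of $y$, the factor $f_i$ has at least $R$ letters in
\[
[ax'_i+s,\ ax'_i+s+b)\subseteq I_{x'_i+s'} .
\]
Therefore $f_i$ includes a position marked $x'_i+s'$, and so $W'$ contains $x'+s'$.

By the choice of $x'$, there is an interval $J'$ of $h^5$ integers that includes the letters of $x'+s'$ and has $|W'|_{J'}\ge\beta h^6$. The corresponding set $J$ in \eqref{eq:marks} is an interval of $a(h^5+h)\le\ell$ integers, and it includes the letters of $x+s$. By \eqref{eq:R} and \eqref{eq:marks}, $|W|_J\ge\beta'\ell m$. It remains to extend $J$ to an interval of exactly $\ell$ integers.
\end{proof}

\begin{theorem}\label{thm:words}
Let $q\ge512$ and $\ell\ge1$ be integers, and let $m=q\ell$. For every word $W$ with $|W|\le m^2/5$, there is a non-empty word $x$ over $[0,\ell)$, with $|x|\le m$ and $\var(x)\le m$, that has the following property. Whenever $W$ contains $x+s$, some interval $J$ of $\ell$ integers includes all letters of $x+s$ and satisfies $|W|_J\ge\ell m/5$.
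\end{theorem}

\begin{proof}
We have to show that $(\ell,m)$ is $(q,1/5)$-good. If $\ell<q^6$, this follows from Lemma~\ref{lem:base}.

Otherwise, put $h_0=q$ and $h_{i+1}=h_i^4$, and choose $j$ with $h_j^6\le\ell<h_j^{24}$. The pair $(h_0^5,h_0)$ is $(q/2,1/4)$-good by Lemma~\ref{lem:base}. For each $i<j$, Lemma~\ref{lem:step} takes us from $(h_i^5,h_i)$ to $(h_i^{20},h_i^4)=(h_{i+1}^5,h_{i+1})$. As $h_j^4\le m\le h_j^{25}$, one more application takes us from $(h_j^5,h_j)$ to $(\ell,m)$. Since $\sum_i1/h_i\le2/q$, the final parameters satisfy
\[
\alpha\le\frac q2+\frac2q\le q,\qquad \beta\ge\frac14\Bigl(1-\frac{12}q\Bigr)\ge\frac15 .\qedhere
\]
\end{proof}

\section{Universal graphs and forbidden paths}
\label{sec:lower}

We can now prove the conjecture from \cite{ALM}.

\begin{theorem}\label{thm:main}
A bipartite permutation graph that contains every $n$-vertex bipartite permutation graph as an induced subgraph has at least $10^{-5}n^2$ vertices. Consequently, $u(n)=\Theta(n^2)$.
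\end{theorem}

\begin{proof}
Let $H$ be such a graph. Since $|V(H)|\ge n$, we may assume that $n>10^5$. Let $W$ be the word given by Lemma~\ref{lem:rigid}, and put $\ell=\lfloor n/1030\rfloor$ and $m=512\ell$.

We claim that $|W|\ge\ell m/5$. This is clear if $|W|>m^2/5$. Otherwise, take the word $x$ from Theorem~\ref{thm:words}. The graph $F_x$ of Lemma~\ref{lem:frame} has at most $2m+6\ell\le n$ vertices. After adding isolated vertices, we see that it is an induced subgraph of $H$. So $W$ contains a translate of $x$, and the claim follows from the choice of $x$.

Thus $|V(H)|=|W|/4\ge25\ell^2$. As $\ell\ge n/1500$, this is at least $10^{-5}n^2$. The matching upper bound is that of \cite{LR}.
\end{proof}

The theorem also settles the analogous problem for permutations. Atminas, Kitaev, Lozin and Valyuzhenich \cite{AKLV} constructed a $321$-avoiding permutation of length $n^2$ that contains all $321$-avoiding permutations of length $n$ as patterns. If the long permutation is allowed to contain $321$, then length $O(n^{3/2})$ is enough \cite{BDE}.

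\begin{corollary}
The shortest $321$-avoiding permutation containing all $321$-avoiding permutations of length $n$ has length $\Theta(n^2)$.
\end{corollary}

\begin{proof}
The inversion graphs of $321$-avoiding permutations are exactly the bipartite permutation graphs, and patterns give induced subgraphs. So the length is at least $u(n)$. It is at most $n^2$ by \cite{AKLV}.
\end{proof}

Theorem~\ref{thm:words} also tells us where the letters of $W$ lie. This allows us to describe the whole transition from the order $n\log n$ of star forests to the order $n^2$ of the full class.

\begin{theorem}\label{thm:paths}
Let $4\le k\le n$, and let $\mathcal X$ be the class of $P_k$-free bipartite permutation graphs. Then
\[
u_{\mathcal X}(n)=\Theta\bigl(nk\log(2n/k)\bigr),
\]
where the implied constants are absolute.
\end{theorem}

\begin{proof}
The upper bound extends the construction for star forests in \cite{ALM}. The $i$-th largest component of an $n$-vertex graph in $\mathcal X$ has at most $r_i=\lfloor n/i\rfloor$ vertices. The letters of a word representing this component form an interval. This interval has at most $c_i=\min(k,r_i)$ elements, since a shortest path between the extreme layers is induced. So a translate of the word is contained in $(1\,2\dots c_i)^{r_i}$. The disjoint union of the graphs of these $n$ words belongs to $\BP$ and is $n$-universal for $\mathcal X$. Its order is at most
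\[
\sum_{i\le n/k}\frac{kn}{i}+\sum_{i>n/k}\frac{n^2}{i^2}=O\bigl(nk\log(2n/k)\bigr).
\]

\medskip
We turn to the lower bound. Star forests are $P_4$-free, so for $k<2^{16}$ it follows from the bound $\Omega(n\log n)$ for star forests \cite[Section 6]{ALM}. Assume that $k\ge2^{16}$, and put $\ell=\lfloor k/2^{16}\rfloor$ and $\rho=n/\ell$. Then $\ell\ge k/2^{17}$, $6\ell+8\le k$ and $\rho\ge2^{16}n/k$.

Let $H\in\BP$ be $n$-universal for $\mathcal X$, and let $W$ be given by Lemma~\ref{lem:rigid}. It is enough to show that $|W|=\Omega(n\ell\log\rho)$. We may therefore assume that $|W|\le n\ell\sqrt\rho/320$.

Let $i\le\rho^{1/4}$ be a positive integer, and put $q=\lfloor\rho/(4i)\rfloor$ and $m=q\ell$. Then
\[
q\ge\frac{\rho^{3/4}}8\ge512,\qquad \frac n{8i}\le m\le\frac n{4i},\qquad \frac{m^2}5\ge\frac{n\ell\sqrt\rho}{320}\ge|W| .
\]
Take $x$ from Theorem~\ref{thm:words}. The graph $F_x$ is $P_k$-free and has at most $2m+6\ell\le n/i$ vertices, so $iF_x$ is an induced subgraph of $H$. By Lemma~\ref{lem:frame}, $W$ contains $i$ translates of $x$ whose shifts differ pairwise by at least $2\ell-1$. The intervals that Theorem~\ref{thm:words} assigns to these translates are therefore disjoint. We obtain a family $\mathcal J_i$ of $i$ disjoint intervals $J$, each consisting of $\ell$ integers and satisfying $|W|_J\ge n\ell/(40i)$.

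For $i=1,3,5,\dots$ in turn, select an interval of $\mathcal J_i$ that is disjoint from those already selected. This is possible, since each of the $(i-1)/2$ earlier intervals meets at most two members of $\mathcal J_i$. Hence
\[
|W|\ge\frac{n\ell}{40}\sum_{\substack{i\le\rho^{1/4}\\ i\text{ odd}}}\frac1i=\Omega(n\ell\log\rho).\qedhere
\]
\end{proof}

We have not tried to optimise the constant in Theorem~\ref{thm:main}, and it is far from the constant $1/2$ in the upper bound of \cite{ALM}.

\begin{problem}
Does $u(n)/n^2$ converge, and if so, what is the limit?
\end{problem}

\section{Universal graphs and proper subclasses}
\label{sec:proper}

In this section, we show that no proper hereditary subclass of $\BP$ needs a universal graph of quadratic order. We first translate a given word so that its most frequent letters fall into a fixed sparse set. We then show that excluding a graph makes it cheap to accommodate the other letters.

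Throughout the section, $n$ is sufficiently large. Let $g$ be the least power of two with $g\ge\log^2n$, let $D=\lfloor\log_gn\rfloor$, and let $Q$ be the least power of two with $Q\ge2n$. Then
\[
g^D\le n<g^{D+1},\qquad D^2\le g,\qquad D=\Theta(\log n/\log\log n).
\]
The \emph{$e$-th digit} of an integer $c$ is $\lfloor c/g^e\rfloor\bmod g$. Let $A$ be the set of those $c\in[0,Q]$ whose $e$-th digit is $0$ or $1$ for some $e\in[0,D)$. Since $g^D$ divides $Q$, we have $|A|\le2DQ/g+1\le2Q/D+1$.

\begin{definition}
A word $w$ over $[0,Q]$ is \emph{diffuse} if $|w|\le n$ and $|w|_{I\setminus A}\le n/d$ for every $d\in[1,D)$ and every interval $I$ of at most $g^{D-d}$ integers.
\end{definition}

Subwords and reversals of diffuse words are diffuse. In the next lemma, the translation is chosen digit by digit, as in the construction of universal tuples of sets by Alon, Bukh and Sudakov \cite{ABS}.

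\begin{lemma}\label{lem:shift}
Every word $w$ of length $n$ over $[0,n)$ has a diffuse translate.
\end{lemma}

\begin{proof}
For $e=0,\dots,D-1$ in turn, choose an interval $K_e$ of $g^e$ integers that maximises $|w|_{K_e\setminus(K_0\cup\dots\cup K_{e-1})}$. Next choose $s\in[0,g^D)$ so that, for each $e$, the $e$-th digit of $\min K_e+s$ is $0$. This can be done by fixing the digits of $s$ from the least significant one upwards. The $e$-th digit of each element of $K_e+s$ is then $0$ or $1$. So all letters of $w$ in $K=\bigcup_eK_e$ are translated into $A$.

Let $I$ be an interval of at most $g^{D-d}$ integers. By maximality, each of the $d$ intervals $K_{D-d},\dots,K_{D-1}$ covers at least $|w|_{I\setminus K}$ positions of $w$ that were not covered before. Thus $|w|_{I\setminus K}\le n/d$, and $w+s$ is diffuse.
\end{proof}

\begin{lemma}\label{lem:block}
For each $d\in[1,D)$, there is a word $B_d$ of length $O(n^2/d)$ containing every diffuse word whose letters lie in an interval of at most $g^{D-d}$ integers.
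\end{lemma}

\begin{proof}
Let $C$ consist of $D$ copies of a list of $A$, followed by a list of $[0,Q]$. Then $|C|=O(n)$. Cut the given word greedily into pieces, each consisting of at most $D$ letters from $A$ followed by at most one further letter. Every piece is contained in $C$. Every piece but the last has more than $D$ letters or ends with a letter outside $A$. So there are at most $n/D+n/d+1\le3n/d$ pieces, and we can take $B_d=C^{\lfloor3n/d\rfloor}$.
\end{proof}

Now fix a power of two $\tau$, independent of $n$. A \emph{window} is an interval $[j\tau,(j+1)\tau]$ with $j$ an integer. A walk \emph{crosses} a window if it visits both of its ends, and hence all of its elements. The \emph{rank} of a walk is the largest $p$ such that some window is crossed by $p$ disjoint factors of the walk. The recursion in the next proof resembles those used for superpatterns of subclasses of $213$-avoiding permutations \cite{BCDE} and for universal trees \cite{JL}.

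\begin{lemma}\label{lem:rank}
For each fixed $p\ge0$, there is a word $X_p$ of length
\[
O\bigl(n^2\log\log n/(\log n)^{2^{-p}}\bigr)
\]
that contains every diffuse walk of rank at most $p$.
\end{lemma}

\begin{proof}
The letters of a walk of rank $0$ form an interval of fewer than $2\tau\le g$ integers. So we can take $X_0=B_{D-1}$.

Let $p\ge1$, and put $\gamma=(\log n)^{2^{-p}}$ and $d=\lceil\gamma/\log\log n\rceil<D$. By induction, $|X_{p-1}|=O(n^2\log\log n/\gamma^2)$.

Bisect $[0,Q]$ repeatedly, splitting an interval $I=[a,b]$ with midpoint $c$ into $I^-=[a,c]$ and $I^+=[c,b]$. Stop when $b-a=g^{D-d}/2$, and call such intervals \emph{terminal}. All the midpoints used are multiples of $\tau$. The number of levels is at most $\log(8g^{d+1})=O(\gamma)$. Writing $X[I]$ for the subword of $X$ formed by its letters in $I$, define
\[
Y(I)=\begin{cases}B_d[I]&\text{if $I$ is terminal},\\ Y(I^-)\,X_{p-1}[I]\,Y(I^+)&\text{otherwise},\end{cases}
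\]
and let $Y=Y([0,Q])$. Each integer lies in at most two intervals of each level. Hence
\[
|Y|\le2|B_d|+O(\gamma)\,|X_{p-1}|=O(n^2\log\log n/\gamma).
\]

Call a walk \emph{rising} if it starts with its least letter and ends with its greatest. We claim that $Y(I)$ contains every diffuse rising walk $x$ over $I$ of rank at most $p$. For terminal $I$, this is Lemma~\ref{lem:block}. Otherwise, let $c$ be the midpoint of $I$. If $x$ avoids $c$, then it is a walk over $I^-$ or $I^+$, and we are done by induction.

If $x$ visits $c$, let $x^-$ be its prefix ending at the first visit, let $x^+$ be its suffix starting at the last visit, and let $x^0$ be the factor strictly between them. Then $x^-$ and $x^+$ are rising walks over $I^-$ and $I^+$, so they are contained in $Y(I^-)$ and $Y(I^+)$. A window crossed by $x^0$ lies on one side of $c$, and between the first and last letters of $x$. It is therefore also crossed by $x^-$ or $x^+$. So $x^0$ is empty or has rank at most $p-1$, and it is contained in $X_{p-1}[I]$. This proves the claim.

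Let $Y^*$ be the reversal of $Y$, and put $X_p=X_{p-1}\,Y\,Y^*X_{p-1}$. Let $x$ be any diffuse walk of rank at most $p$. Write $x=x^1x^2x^3$, where the two ends of $x^2$ are the least and the greatest letter of $x$, in some order. Either $x^2$ or its reversal is rising, so $x^2$ is contained in $YY^*$. Every window crossed by $x^1$ or $x^3$ is crossed by $x^2$. Hence each of $x^1$ and $x^3$ is empty or has rank at most $p-1$, and $X_p$ contains $x$.
\end{proof}

\begin{theorem}\label{thm:proper}
Let $\mathcal X$ be a hereditary subclass of $\BP$ that excludes a bipartite permutation graph with $t$ vertices. Then
\[
u_{\mathcal X}(n)=O\bigl(n^2/(\log n)^{2^{-t}}\bigr),
\]
where the implied constant depends only on $t$. In particular, a hereditary class $\mathcal X\subseteq\BP$ satisfies $u_{\mathcal X}(n)=\Omega(n^2)$ if and only if $\mathcal X=\BP$.
\end{theorem}

\begin{proof}
Write the excluded graph as $G(f)$, where $f$ is a word of length $t$ over $[0,t)$, and let $\tau$ be the least power of two with $\tau\ge t$. By Theorem~\ref{thm:parikh} and Lemma~\ref{lem:shift}, every $n$-vertex graph in $\mathcal X$ has the form $G(w)$ for a diffuse word $w$.

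Suppose that a walk contained in $w$ has $t$ disjoint factors crossing the window $[j\tau,(j+1)\tau]$. By taking one letter from each factor, we find $f+j\tau$ in $w$, which is impossible. So every walk contained in $w$ has rank at most $t-1$, and is contained in $X_{t-1}$ by Lemma~\ref{lem:rank}.

By Lemma~\ref{lem:walks}, $G(X_{t-1})$ is $n$-universal for $\mathcal X$. Its order is $O(n^2\log\log n/(\log n)^{2^{1-t}})$, which is within the stated bound. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

The saving in Theorem~\ref{thm:proper} cannot be more than logarithmic in general, even for forests. Recall that a \emph{caterpillar} is a tree with a dominating path. The count below is the standard one for sets containing a translate of every $k$-element set \cite{ABS}.

\begin{proposition}\label{prop:caterpillar}
If $\mathcal X$ is the class of caterpillar forests, then $u_{\mathcal X}(n)=\Omega(n^2/\log n)$.
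\end{proposition}

\begin{proof}
Let $H\in\BP$ be $n$-universal for $\mathcal X$, and let $W$ be given by Lemma~\ref{lem:rigid}. Put $L=\lfloor n/4\rfloor$, $k=\lceil\log n\rceil$ and $r=\lfloor n/(2k)\rfloor$. Let $S$ be the set of letters that occur at least $r$ times in $W$.

Let $K$ be a $k$-element subset of $[2,L-1]$. Consider the framed walk of height $L$ whose tail lists $L-1,\dots,2$ in decreasing order, with each letter of $K$ repeated $r$ times. Its graph is a caterpillar with at most $n$ vertices. By Lemma~\ref{lem:rigid}, $S$ includes a translate of $K$.

A subset of $S$ is a translate of at most $n$ sets $K$, so $n\binom{|S|}k\ge\binom{L-2}k$. Since $2^k\ge n$, this forces $|S|\ge(L-2)/2$. Hence $4|V(H)|=|W|\ge r|S|=\Omega(n^2/\log n)$.
\end{proof}

The exponent of the logarithm in Theorem~\ref{thm:proper} depends on the excluded graph, and Proposition~\ref{prop:caterpillar} shows only that it cannot always exceed $1$. We do not know whether this dependence is necessary.

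\begin{problem}
Is there an $\varepsilon>0$ such that $u_{\mathcal X}(n)=O(n^2/\log^\varepsilon n)$ for every proper hereditary subclass $\mathcal X$ of $\BP$?
\end{problem}

\end{document}
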